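\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{query}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Flat regular compactifications of Lagrangian fibrations}
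\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $\pi:W\to S$ is a Lagrangian fibration over a Zariski open subset of a smooth variety $\bar S$, whose symplectic form extends and stays non-degenerate over the divisors of $\bar S$. Brosnan asked when a family has a flat compactification with smooth total space, and found obstructions in intersection cohomology. I show that $\pi$ has a projective compactification of this kind if and only if it has a smooth holomorphic symplectic one. For abelian schemes, I give a necessary and sufficient condition, in terms of N\'eron models over discrete valuation rings, for one with irreducible fibers to exist.

Both results rest on a new theorem about symplectic singularities: the minimal log discrepancy along a component of the singular locus is exactly half its codimension. I also prove a sharp form of Brosnan's conjecture on palindromic hyperplane sections.
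\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth, quasi-projective, complex variety $\bar S$ of dimension $n$, a dense open subset $S$, and a smooth, projective morphism $\pi:W\to S$ with connected fibers. Following~\cite{Br}, a \emph{regular compactification} of $\pi$ is a proper morphism $\bar\pi:\Wb\to\bar S$ extending $\pi$, where $\Wb$ is a smooth variety containing $W$ as a dense open subset. It is \emph{flat} or \emph{projective} if $\bar\pi$ is.

\begin{query}[Brosnan]\label{q}
When does $\pi$ have a flat regular compactification? When does it have one with irreducible fibers?
\end{query}

Brosnan obtained necessary conditions from the local intersection cohomology of the sheaves $R^k\pi_*\Q$. The question came from the work of Laza, Sacc\`a and Voisin~\cite{LSV}, who compactified a Lagrangian fibration by a hyperk\"ahler manifold. This paper answers it for Lagrangian fibrations.

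Call $\pi$ \emph{admissible} if $W$ carries a symplectic form $\sigma$, with Lagrangian fibers, such that
\begin{enumerate}
\item[(L1)] $\sigma$ extends to a regular $2$-form on a regular compactification $\Wb$;
\item[(L2)] every prime divisor of $\bar S$ is dominated by a prime divisor of $\Wb$ at whose generic point $\sigma$ is non-degenerate.
\end{enumerate}
Neither condition depends on $\Wb$. Both are necessary for the existence of a \emph{symplectic compactification}, meaning a regular compactification on which $\sigma$ is a symplectic form. They are essentially the hypotheses under which Sacc\`a~\cite{Sa} constructs a possibly singular symplectic model of $\pi$.

\begin{theorem}\label{main}
An admissible $\pi$ has a flat, projective, regular compactification if and only if it has a projective symplectic compactification. In fact, every minimal model program over $\bar S$ with ample scaling that starts from the former ends with the latter.
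\end{theorem}

\begin{corollary}\label{cormain}
Suppose $\pi$ is admissible and $\bar S$ is projective. Then $\pi$ has a flat, projective, regular compactification if and only if $W$ is birational to a smooth, projective, holomorphic symplectic variety.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives one direction. For the other, the $\Q$-factorial terminal symplectic model of \S\ref{smain} is smooth by~\cite[Theorem 1]{Sa}, which rests on work of Namikawa. Now apply Theorem~\ref{main} again.
\end{proof}

The second half of Question~\ref{q} can be answered using only one-parameter degenerations. Suppose $\pi:A\to S$ is an admissible abelian scheme. Let $G$ be a prime divisor over $\bar S$, with log discrepancy $a_{\bar S}(G)$, local ring $\cO_G$ and uniformizer $t$. For $e\geq1$, let $\cN_{G,e}$ be the N\'eron model of $A$ over $\cO_{G,e}:=\cO_G[t^{1/e}]$. Since $\sigma$ identifies $\Omega^1_S$ with $\Lie(A/S)$, the modules $\Omega^1_{\bar S}\otimes\cO_{G,e}$ and $\Lie\cN_{G,e}$ are lattices in one vector space. Let $d(G,e)$ be the valuation of the determinant of a basis of the first with respect to a basis of the second.

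For a closed point $s\in\bar S$, write $G_s$ for the exceptional divisor of the blow-up of $s$. Write $T_s$ for the monodromy on $\rH_1$ of a fiber, with integer coefficients, around $s$ in a general smooth curve through $s$.

\begin{theorem}\label{neron}
For an admissible abelian scheme $\pi:A\to S$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a flat regular compactification with irreducible fibers.
\item[(b)] There is a projective symplectic compactification with integral fibers.
\item[(c)] For every closed point $s\in\bar S$, the cokernel of $T_s-1$ is torsion free, and
\[ d(G,e)<e\,a_{\bar S}(G)-n \]
for all pairs $(G,e)\neq(G_s,1)$ such that $G$ has center $s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{isog}
Suppose $A$ satisfies these conditions and $A'\to A$ is an isogeny. Then $A'$, with the pulled back form, satisfies them if and only if all its cokernels of $T_s-1$ are torsion free. In particular, the dual abelian scheme satisfies them.
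\end{corollary}

The difficulty in both theorems is to detect the singularities of a minimal model. The following result does this, and it involves no fibration. Symplectic varieties are understood in the sense of Beauville~\cite{Be00}. I write $\mld_\Sigma X$ for the least log discrepancy of a divisor over $X$ with center $\Sigma$.

\begin{theorem}\label{mld}
Let $X$ be a symplectic variety and $\Sigma$ an irreducible component of $\Sing X$, of codimension $2c$. Then $\mld_\Sigma X=c$. In particular, an isolated symplectic singularity of dimension $2c$ has minimal log discrepancy $c$.
\end{theorem}

The inequality $\mld_\Sigma X\geq c$ follows from a known argument (compare~\cite{Na}). The content is the reverse inequality. The closest upper bound that I know is that of Li and Zhou~\cite{LZ}, who use orbifold bend and break to bound the minimal log discrepancy of an isolated Fano cone by its dimension, here $2c$.

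The proof uses two recent preprints, by Xu and Zhuang~\cite{XZ} and by Odaka~\cite{Od}. Building on work of Namikawa and Odaka~\cite{NO}, they show that symplectic singularities are hyperk\"ahler cones. The new step is a variant of Mori's bend and break for twistor lines, in which the period of the Liouville form prevents the line from breaking. The case of a free action is essentially Salamon's characterization of quaternionic projective space~\cite{Sal}.

Finally, a projective variety $Y$ of dimension $\ell$ is \emph{palindromic} if $b_{\ell+i}Y=b_{\ell-i}Y$ for all $i$. Brosnan conjectured in~\cite[\S4]{Br} that all hyperplane sections of a very general complete intersection of large multi-degree are palindromic. This holds in the following sharp form, whose proof is independent of the rest of the paper.

\begin{theorem}\label{pal}
Let $V\subset\PP^N$ be a very general complete intersection of dimension at least $2$ and multi-degree $(d_1,\dots,d_k)$, with all $d_i\geq2$. Then $V$ has a non-palindromic hyperplane section if and only if it is a cubic surface, an even dimensional quadric, or an even dimensional intersection of two quadrics.
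\end{theorem}

The theorems are proved in \S\S\ref{smld}--\ref{spal}. Section~\ref{sex} has examples, including families for which all of Brosnan's obstructions vanish but no flat, projective, regular compactification exists.

\section{Proof of Theorem~\ref{mld}}\label{smld}

We start with the lower bound, in a form that will be used again. The argument is the one in~\cite{Ma, Na}.

\begin{lemma}\label{lower}
Let $Y$ be a smooth variety of dimension $2n$ with a closed regular $2$-form $\sigma$, and let $g:Y\to B$ be projective. Suppose the Dolbeault class of $\bar\sigma$ gives the zero section of $(R^2g_*\cO_Y)^{\mathrm{an}}$. If $F\subset Y$ is a smooth prime divisor and $g(F)$ is a point, then $\ord_F\sigma^n\geq n-1$.
\end{lemma}

\begin{proof}
The class of $\bar\sigma$ vanishes in $\rH^2(F,\cO_F)$, so $\sigma$ pulls back to zero on the projective manifold $F$. If $z$ is a local equation of $F$, then $\sigma=dz\wedge\beta+z\beta'$. Hence $z^{n-1}$ divides $\sigma^n$.
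\end{proof}

\subsection*{Reduction to a hyperk\"ahler cone}
A \emph{conical} symplectic variety is an affine symplectic variety $\Spec R$, with $R=\bigoplus_{i\geq0}R_i$ and $R_0=\C$, whose symplectic form is homogeneous of positive weight.

\begin{theorem}[Xu--Zhuang, Odaka]\label{cone}
Let $x$ be a point of a symplectic variety $X$.
\begin{enumerate}
\item[(i)] The formal completion of $X$ at $x$, with its symplectic form, is isomorphic to that of a conical symplectic variety at its vertex~\cite[Theorem 6.2]{XZ}.
\item[(ii)] The analytic germ $(X,x)$ is that of a conical symplectic variety $C$ at its vertex, where $C_{\mathrm{reg}}$ has a hyperk\"ahler cone metric with complex structures $I,J,K$. Here $I$ is the given complex structure. The radial field $E$ and the field $IE$ generate subgroups of an algebraic torus acting on $C$, and $E$ has positive weights~\cite[\S1]{Od}.
\end{enumerate}
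\end{theorem}

Let $x$ be a general point of $\Sigma$. By~\cite[Theorem 2.3]{Ka}, the Poisson structure has rank $\dim\Sigma$ at $x$. Take $\Spec R$ as in (i). Suppose $u,v$ are homogeneous of positive degree and $\{u,v\}$ is non-zero at the vertex. Then $\{u,v\}$ is a non-zero constant. The derivations $\{u,\cdot\}$ and $\{v,\cdot\}$ commute, and they lower degrees, so they are locally nilpotent. Therefore $R=R'[u,v]$, where $R'$ is their common kernel.

Repeating this gives $\Spec R=\A^{\dim\Sigma}\times C'$ with $C'$ conical symplectic of dimension $2c$. Comparing dimensions of singular loci shows that the vertex $o$ is the only singular point of $C'$. Minimal log discrepancies at closed points are formal invariants, so by~\cite[\S2]{Am},
\[ \mld_\Sigma X+\dim\Sigma=\mld_xX=\mld_oC'+\dim\Sigma . \]
Applying (ii) to $C'$, we are reduced to a cone $C$ as in (ii), of dimension $2c$, whose singular locus is its vertex $o$. Since $C$ has rational singularities, Lemma~\ref{lower} gives $\mld_oC\geq c$. It remains to find a divisor with log discrepancy $c$.

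Set $C^\circ=C\setminus\{o\}$. We have $\nabla E=\mathrm{id}$, and the link of the cone is compact. So $E,IE,JE,KE$ integrate to a left action of the non-zero quaternions $\HH^*$ on $C^\circ$, in which $u\in\HH$ generates the vector field $uE$. The subgroup $\C^*$ acts algebraically on $C$ with positive weights. We denote this action by $\lambda\cdot x$.

The form $\sigma=\omega_J+i\omega_K$ is holomorphic symplectic of weight $2$, hence algebraic. Let $\theta$ be half its contraction with the Euler field, so that $d\theta=\sigma$. Both forms extend regularly to a resolution of $C$ by~\cite{GKKP}.

Let $m$ be the \emph{largest} order of the stabilizer in $\C^*$ of a point of $C^\circ$. If $m=1$, then $C^\circ/\C^*$ is a Fano manifold of dimension $2c-1$ with canonical bundle $\cO(-2c)$. By the Kobayashi--Ochiai theorem it is $\PP^{2c-1}$, and $C=\A^{2c}$, which is not singular. So $m\geq2$.

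Fix $p\in C^\circ$ with stabilizer $\mu_m$. Write $T_pC=\bigoplus_{k\in\Z/m}T_k$, where $\zeta\in\mu_m$ acts on $T_k$ by $\zeta^k$. The main point will be that $T_1=0$.

\begin{lemma}\label{twistor}
There is a morphism $\Phi:\C^2\setminus0\to C^\circ$ with $\Phi(1,0)=p$ such that
\begin{enumerate}
\item[(i)] $\Phi(\lambda x,\lambda y)=\lambda\cdot\Phi(x,y)$ for $\lambda\in\C^*$, and $\Phi(\zeta x,\zeta^{-1}y)=\Phi(x,y)$ for $\zeta\in\mu_m$;
\item[(ii)] $\Phi^*\sigma=\kappa\,dx\wedge dy$ for a constant $\kappa\neq0$;
\item[(iii)] $\Phi^*TC^\circ$ is trivialized by holomorphic sections $\tilde v$, for $v\in T_pC$, with $\tilde v(1,0)=v$ and $\lambda_*\tilde v(h)=\lambda\,\tilde v(\lambda h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual twistor line. Set $\Phi(x,y)=(x+yj)\cdot p$. The differential of the orbit map $\HH^*\to C^\circ$ is injective and left $\HH$-linear, so $\Phi$ is holomorphic. Part (i) follows from $(x+yj)\zeta=\zeta x+\zeta^{-1}yj$, and it shows that $\Phi$ is given by polynomials. The form $\sigma$ is non-degenerate on quaternionic lines, and $\Phi^*\sigma$ has weight $2$. This gives (ii).

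Since $\nabla E=\mathrm{id}$, the curvature satisfies $R(\cdot,\cdot)uE=0$ for $u\in\HH$. By symmetry $R(uE,\cdot)=0$. So $\Phi^*TC^\circ$ is flat over the simply connected space $\C^2\setminus0$. Take the $\tilde v$ to be its parallel sections. The last formula follows from $\nabla E=\mathrm{id}$ and $\nabla(IE)=I$.
\end{proof}

\subsection*{Bend and break for loops}
Choose homogeneous generators $f_1,\dots,f_r$ of $\cO(C)$, of weights $w_i>0$. A \emph{loop} is a morphism $\gamma:\C^*\to C$ such that
\[ f_i(\gamma(t))=\sum_{|j|\leq w_i/m}\gamma_{ij}\,t^j\qquad\text{for all }i. \]
The loops form a closed subvariety $L$ of the affine space with coordinates $\gamma_{ij}$. A loop has two \emph{ends}
\[ \gamma_+=\lim_{s\to\infty}s^{-1}\cdot\gamma(s^m),\qquad \gamma_-=\lim_{s\to0}s\cdot\gamma(s^m), \]
and these are morphisms $L\to C$. The maximality of $m$ enters only through the next lemma.

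\begin{lemma}\label{ends}
If $\gamma_+=o$, then $\gamma_{ij}=0$ for all $j>0$. If $\gamma_-=o$, then $\gamma_{ij}=0$ for all $j<0$.
\end{lemma}

\begin{proof}
Suppose that $\eta:=\max\{j/w_i:\gamma_{ij}\neq0\}$ is positive. As $t\to+\infty$, the points $t^{-\eta}\cdot\gamma(t)$ converge to some $y\in C^\circ$, and $f_i(y)\neq0$ only if $\eta w_i\in\Z$. So $e^{2\pi i\eta}$ fixes $y$. Hence $\eta$ has denominator at most $m$, and $\eta\geq1/m$. It follows that $\eta=1/m$ and $\gamma_+=y\neq o$. The second statement is symmetric.
\end{proof}

A loop other than the constant loop $o$ lifts to a resolution of $C$. So $\gamma^*\theta$ is a regular form on $\C^*$, and we can set
\[ \alpha(\gamma)=\frac1{2\pi i}\oint\gamma^*\theta . \]
This varies holomorphically with $\gamma$, as one sees by integrating over a circle that avoids $\gamma^{-1}(o)$. Also $\alpha(\lambda\cdot\gamma)=\lambda^2\alpha(\gamma)$. For $q\in C^\circ$, let $L_{p,q}\subset L$ be the closed set of loops with $\gamma_+=p$ and $\gamma_-=q$.

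\begin{proposition}\label{bb}
A loop $\gamma\in L_{p,q}$ with $\alpha(\gamma)\neq0$ is an isolated point of $L_{p,q}$.
\end{proposition}

\begin{proof}
We show that $\alpha$ tends to $0$ at infinity on $L_{p,q}$. By the maximum principle, it then vanishes on every curve in this affine variety, which proves the proposition.

Let $\gamma^\nu\in L_{p,q}$ tend to infinity, so that $\rho_\nu:=\max|\gamma^\nu_{ij}|^{1/w_i}\to\infty$. It is enough to show that $\alpha(\gamma^\nu)\to0$ along a subsequence. Set $\delta^\nu=\rho_\nu^{-1}\cdot\gamma^\nu$. The largest coefficient of $\delta^\nu$ has absolute value $1$. So we can assume that $\delta^\nu$ converges to a loop other than $o$. Both ends of the limit are $o$. By Lemma~\ref{ends}, the limit is a constant loop $y\in C^\circ$.

Next we claim that, for some constant $M$,
\begin{equation}\label{decay}
|\delta^\nu_{ij}|\leq(M\rho_\nu^{-m})^{|j|}\qquad\text{for all }j\neq0 .
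\end{equation}
Set $\tau_\nu=\max_{j>0}|\delta^\nu_{ij}|^{1/j}\in(0,1]$. Consider the loops whose coefficients all have absolute value at most $1$, with equality for some coefficient with $j>0$. They form a compact set, on which the end $\gamma_+$ stays away from $o$ by Lemma~\ref{ends}. The loops $\delta^\nu(t/\tau_\nu)$ lie in this set, and their ends are $(\tau_\nu^{-1/m}\rho_\nu^{-1})\cdot p$. So $\tau_\nu^{-1/m}\rho_\nu^{-1}$ is bounded below, which is \eqref{decay} for $j>0$. The case $j<0$ is symmetric.

Since $y$ is a \emph{smooth} point of $C$, we can write $\theta=\sum_k u_k\,dz_k$ near $y$, with $u_k$ and $z_k$ bounded holomorphic functions. Fix a small $\epsilon>0$, and set $R_\nu=\epsilon\rho_\nu^m/M$. By \eqref{decay}, for large $\nu$ the loop $\delta^\nu$ maps the annulus $R_\nu^{-1}\leq|t|\leq R_\nu$ into this neighborhood of $y$. By Cauchy's estimates, the Laurent coefficients $u_{k,j}$ of $u_k\circ\delta^\nu$ and $z_{k,j}$ of $z_k\circ\delta^\nu$ are $O(R_\nu^{-|j|})$, uniformly in $j$ and $\nu$. Hence
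\[ \alpha(\delta^\nu)=\sum_k\sum_{j\neq0}j\,u_{k,-j}\,z_{k,j}=O(R_\nu^{-2}). \]
So $\alpha(\gamma^\nu)=\rho_\nu^2\,\alpha(\delta^\nu)=O(\rho_\nu^{2-2m})$. This tends to $0$ because $m\geq2$.
\end{proof}

\begin{proposition}\label{Tone}
We have $T_1=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{twistor}(i), the formula $\gamma^0(s^m)=\Phi(s,s^{-1})$ defines a loop with ends $p$ and $q:=\Phi(0,1)$. We have $\Phi^*\theta=\frac\kappa2(x\,dy-y\,dx)$, so $\alpha(\gamma^0)=-\kappa/m\neq0$. By Proposition~\ref{bb}, $\gamma^0$ is isolated in $L_{p,q}$. We show that it moves in a family of dimension $\dim T_1$.

Let $Z\to\PP^1$ be the bundle with fiber $C^\circ$ that has charts $(s,u_+)$ over $s\neq0$ and $(s,u_-)$ over $s\neq\infty$, glued by $u_-=s^2\cdot u_+$. Let $\zeta\in\mu_m$ act on $Z$ by
\[ (s,u_\pm)\mapsto(\zeta s,\ \zeta^{\mp1}\cdot u_\pm). \]
An invariant section through $(\infty,p)$ and $(0,q)$ determines, and is determined by, the loop $\gamma(s^m)=s\cdot u_+(s)$ in $L_{p,q}$. The loop $\gamma^0$ comes from the section $\xi$ given by $u_+=\Phi(1,s^{-2})$ and $u_-=\Phi(s^2,1)$.

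Let $\mathcal V$ be the normal bundle of $\xi$. By Lemma~\ref{twistor}(iii), its section $\tilde v(1,s^{-2})$ in the first chart is $s^2\tilde v(s^2,1)$ in the second. So $\mathcal V\cong\cO(2)^{\oplus2c}$, and $\mathcal V':=\mathcal V(-[0]-[\infty])$ is trivial. Hence the space of all sections through the two points is smooth at $\xi$, with tangent space
\[ \rH^0(\PP^1,\mathcal V')=\mathcal V'|_\infty=T_pC\otimes T_\infty^*\PP^1 . \]
Here $\zeta$ acts on the first factor by $\zeta_*^{-1}$ and on the second by $\zeta$. So the fixed locus of $\mu_m$ in the space of sections is smooth of dimension $\dim T_1$ at $\xi$. Therefore $T_1=0$.
\end{proof}

\subsection*{The divisor}
What remains is a case of the age computation in~\cite[\S2]{LZ}. Choose holomorphic coordinates $y_1,\dots,y_{2c}$ at $p$ with $y_i(\zeta\cdot x)=\zeta^{-e_i}y_i(x)$ and $0\leq e_i<m$. We can assume that $e_1=0$ and that $\{y_1=0\}$ is transverse to the $\C^*$-orbit of $p$.

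By Proposition~\ref{Tone}, no $e_i$ equals $m-1$. Since $\sigma$ pairs $T_k$ with $T_{2-k}$, the list of the $e_i$ is preserved by $e\mapsto m-2-e$. So $\sum e_i=c(m-2)$.

Let $h(s,z)$ be the point with coordinates $(0,s^{e_2}z_2,\dots,s^{e_{2c}}z_{2c})$. Then $s\cdot h(s,z)$ is unchanged when $s$ is replaced by $\zeta s$. It therefore defines a holomorphic map $\Psi(t,z)$ from a polydisc to $C$, where $t=s^m$, and $\Psi(0,z)=o$. As $\sigma^c$ has weight $2c$, we have, up to units,
\[ \Psi^*\sigma^c=s^{2c+\sum e_i}\,\frac{ds}{s}\wedge dz_2\wedge\dots\wedge dz_{2c}=t^c\,\frac{dt}{t}\wedge dz_2\wedge\dots\wedge dz_{2c}. \]

Take a log resolution of $C$ that is an isomorphism over $C^\circ$, with exceptional divisors $F_i$ of log discrepancies $a_i$. Near a general point of $\{t=0\}$, the map $\Psi$ lifts to it. Logarithmic forms pull back to logarithmic forms, so
\[ c\geq\sum_ia_i\ord_t(\Psi^*F_i)\geq\min_ia_i . \]
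Thus $\mld_oC\leq c$, and Theorem~\ref{mld} is proved.\qed

\section{Proof of Theorem~\ref{main}}\label{smain}

Suppose $\pi$ is admissible. Let $\Wb$ be any projective regular compactification, and let $\Delta$ be the divisor of $\sigma^n$ on $\Wb$. It is effective by (L1), and it is very exceptional over $\bar S$ by (L2). By~\cite[Theorem 1.8]{Bi}, any minimal model program over $\bar S$ with ample scaling terminates and contracts $\Delta$. As in~\cite{Sa}, the result is a $\Q$-factorial terminal symplectic variety $X$ with a projective morphism $f:X\to\bar S$. Every curve contracted along the way lies in the transform of $\Delta$. So
\begin{equation}\label{open}
\Wb\setminus\Delta\ \text{ is an open subset of }X_{\mathrm{reg}}.
\end{equation}

For a prime divisor $F$ over $W$ with a center on $\bar S$, set $a(F)=1+\ord_F\sigma^n$. This is the log discrepancy of $F$ over $X$. On any regular compactification $\Wb$, projective or not,
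\begin{equation}\label{compare}
a(F)=a_{\Wb}(F)+\ord_F\Delta .
\end{equation}

\begin{lemma}\label{gen}
If the center of $F$ on $\bar S$ is a closed point, then $a(F)\geq n$.
\end{lemma}

\begin{proof}
Realize $F$ as a smooth divisor on a projective resolution $Y$ of $X$, and let $g:Y\to\bar S$ be the induced map. Since $X$ has rational singularities and $\omega_X\cong\cO_X$, we have $R^2g_*\cO_Y\cong R^2g_*\omega_Y$. This sheaf is torsion free by~\cite{Ko}. The section defined by $\bar\sigma$ vanishes generically, because the general fiber is Lagrangian. So it is zero, and Lemma~\ref{lower} applies.
\end{proof}

Say that $F$ is \emph{minimal over $s$} if its center on $\bar S$ is the closed point $s$ and $a(F)=n$.

\begin{proposition}\label{sing}
Suppose $X$ is singular. Then there is a point $s\in\bar S$ with two minimal divisors over it, one whose center lies in $\Sing X$ and one whose center does not.
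\end{proposition}

\begin{proof}
Let $\Sigma$ be a component of $\Sing X$, of codimension $2c$, and set $b=\dim f(\Sigma)$. Functions pulled back from $\bar S$ Poisson commute, and a dense open subset of $\Sigma$ is a symplectic leaf. So $b\leq n-c$.

By Theorem~\ref{mld}, some resolution $Y$ of $X$ carries a divisor $F$ with center $\Sigma$ and $a(F)=c$. Take a general point of $F$, with image $s\in\bar S$. Let $Q$ be the component through that point of the fiber of $F\to\bar S$. Then $Q$ has codimension $b+1$ in $Y$, and near its generic point the divisor of $\sigma^n$ is $(c-1)F$. Blowing up $Q$ gives a divisor $F'$ with $a(F')=b+c\leq n$. By Lemma~\ref{gen}, $b=n-c$ and $F'$ is minimal over $s$. Its center lies in $\Sigma$.

Now choose $\Sigma$ with $b$ maximal. Since $s$ is general in $f(\Sigma)$, any component $\Sigma'$ of $\Sing X$ that meets the fiber $X_s$ has $f(\Sigma')=f(\Sigma)$. If $\codim\Sigma'=2c'$, then $\dim f(\Sigma')=n-c'$ by the above, so $\dim(\Sigma'\cap X_s)=n-c'<n$. A component of $X_s$ has dimension at least $n$, so it meets $X_{\mathrm{reg}}$. Blowing it up gives a divisor with $a\leq n$, which is minimal by Lemma~\ref{gen}.
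\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\Wb$ is flat, and let $F$ be minimal over some $s$. The center of $F$ on $\Wb$ lies in a fiber, so it has codimension at least $n$. Hence $a_{\Wb}(F)\geq n$, and \eqref{compare} gives $\ord_F\Delta=0$. By \eqref{open}, the center of $F$ on $X$ meets $X_{\mathrm{reg}}$. This holds for all minimal divisors, so $X$ is smooth by Proposition~\ref{sing}.

Conversely, a projective symplectic compactification is flat by Matsushita's theorem~\cite{Ma}. Indeed, blowing up a component $P$ of a fiber gives a divisor with $a=\codim P$, so $\dim P\leq n$ by Lemma~\ref{gen}.
\end{proof}

\section{Proof of Theorem~\ref{neron}}\label{sneron}

Keep the model $f:X\to\bar S$, and let $\nu(s)$ be the number of minimal divisors over $s$. The first step does not use the group structure.

\begin{proposition}\label{count}
An admissible $\pi$ has a flat regular compactification with irreducible fibers if and only if $\nu(s)\leq1$ for all $s$. In that case $X$ is smooth and has irreducible fibers.
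\end{proposition}

\begin{proof}
Suppose $\Wb$ is flat with irreducible fibers, and $F$ is minimal over $s$. By \eqref{compare}, $a_{\Wb}(F)\leq n$. So the center of $F$ is the whole fiber, and $a_{\Wb}(F)$ equals its codimension. On a smooth variety this forces $F$ to be the divisor obtained by blowing up the center. Thus $\nu(s)\leq1$.

Conversely, if $\nu\leq1$ everywhere, then $X$ is smooth by Proposition~\ref{sing}, and hence flat. Each component of $X_s$ gives a minimal divisor, so $X_s$ is irreducible.
\end{proof}

Now let $\pi:A\to S$ be an admissible abelian scheme, and set
\[ a(G,e)=e\,a_{\bar S}(G)-d(G,e). \]
Let $x_1,\dots,x_n$ be local coordinates on $\bar S$ at the center of $G$. Up to a constant, $\sigma^n=\eta\wedge dx_1\wedge\dots\wedge dx_n$, where $\eta$ is the invariant relative $n$-form dual to the Hamiltonian vector fields of the $x_i$. On $\cN_{G,e}$, the form $\eta$ has order $-d(G,e)$ along the special fiber. So $\sigma^n$ has order $a(G,e)-1$ along every component of that fiber.

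If $F$ is a divisor over $A$ whose center on $\bar S$ is a proper subvariety, then $\ord_F$ restricts on $\C(\bar S)$ to $e\ord_G$ for a unique pair $(G,e)$. Call this pair the \emph{type} of $F$.

\begin{lemma}\label{type}
If $F$ has type $(G,e)$, then $a(F)\geq a(G,e)$. If $G$ has center a closed point $s$, then $a(G,e)\geq n$, with equality if and only if there is a minimal divisor of type $(G,e)$. If $a(G,1)=n$, the minimal divisors of type $(G,1)$ are the components of the special fiber of $\cN_{G,1}$.
\end{lemma}

\begin{proof}
Let $v$ be an extension of $\ord_F$ to the function field $\C(A)(t^{1/e})$ of $\cN_{G,e}$. It is unramified over $\ord_F$, so $a(v)=a(F)$, where $a(v)$ is computed with the pull-back of $\sigma^n$. Its valuation ring has ramification index $1$ over $\cO_{G,e}$. N\'eron models commute with such extensions~\cite[\S7.2]{BLR}, so $v$ has a center on the special fiber of $\cN_{G,e}$. Therefore
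\[ a(F)=a_{\cN_{G,e}}(v)+a(G,e)-1\geq a(G,e), \]
with equality exactly when $v$ is a component of the special fiber.

Conversely, the valuation of such a component restricts on $\C(A)$ to $k\ord_F$, for some divisor $F$ and some $k\geq1$. Then $a(G,e)=k\,a(F)$. If $G$ has center $s$, this is at least $kn$ by Lemma~\ref{gen}. So $a(G,e)=n$ forces $k=1$, and then $F$ is minimal of type $(G,e)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neron}]
The group of geometric components of the special fiber of $\cN_{G_s,1}$ is the torsion subgroup of the cokernel of $T_s-1$~\cite[Exp.~IX, \S11]{SGA}. So (c) says that this fiber is irreducible, and that $a(G,e)>n$ for all other pairs with center $s$. By Lemma~\ref{type}, this gives $\nu(s)\leq1$. Thus (c) implies (a) by Proposition~\ref{count}.

Assume (a). Then $X$ is smooth with irreducible fibers. The closure of the zero section has intersection number $1$ with every fiber. So the fibers are generically reduced. Being Cohen--Macaulay, they are integral. This is (b).

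Assume (b). By Proposition~\ref{count}, the only minimal divisor over $s$ comes from blowing up the fiber. The fibration is smooth at the generic point of the fiber, so this divisor has type $(G_s,1)$. Now Lemma~\ref{type} gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{isog}]
In residue characteristic $0$, an isogeny is \'etale on N\'eron models. So $A$ and $A'$ have the same numbers $d(G,e)$.

We check that $A'$ is admissible. Regular forms pull back to regular forms, which gives (L1). For a prime divisor $D\subset\bar S$, the divisor $f^{-1}(D)\subset X$ has type $(D,1)$ and $a=1$. So $a(D,1)=1$ by Lemma~\ref{type} and (L1). The N\'eron model of $A'$ at $D$ then supplies the divisor required in (L2).

The first statement now follows from Theorem~\ref{neron}. For the dual, $T_s$ is replaced by its inverse transpose, and this does not change the elementary divisors of $T_s-1$.
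\end{proof}

\section{Proof of Theorem~\ref{pal}}\label{spal}

Let $V=\{F_1=\dots=F_k=0\}$ have dimension $\ell+1$. Choose coordinates so that the given hyperplane is $H=\{x_0=0\}$, and set $Y=V\cap H$. Cohomology has rational coefficients.

In the three listed cases, $V$ contains a linear space of dimension $(\ell+1)/2$ whose class is not a multiple of a power of the hyperplane class. If $H$ contains this space, then $b_{\ell+1}Y\geq2$ while $b_{\ell-1}Y=1$. From now on we exclude these cases.

\begin{lemma}\label{onto}
The map $\rH^i(V)\to\rH^i(Y)$ is onto for $i>\ell$.
\end{lemma}

\begin{proof}
Let $V_j=\{F_1=\dots=F_j=0\}$, which is smooth because $V$ is very general, and let $U_j=V_j\setminus H$. Then $U_j$ is the zero fiber of $g=F_j/x_0^{d_j}:U_{j-1}\to\A^1$. The family $\{F_j=tx_0^{d_j}\}\subset V_{j-1}\times\A^1$ compactifies $g$, with constant boundary $(V_j\cap H)\times\A^1$. It is smooth over $\A^1$ along the boundary because $d_j\geq2$.

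So $g$ has finitely many critical points. All vanishing cycles of $Rg_!\Q$, and hence of its dual, come from these points. Therefore $\rH^i(U_{j-1},U_j)=0$ for $i\neq\dim U_{j-1}$. Since $U_0=\A^N$, induction shows that $V\setminus H$ has no reduced cohomology in degrees at most $\ell$. By duality, $\rH^{i+1}_c(V\setminus H)=0$ for $\ell<i\leq2\ell$, as required.
\end{proof}

Let $K$ be the kernel of $\rH^{\ell+1}(V)\to\rH^{\ell+1}(Y)$. It is a sub-Hodge structure of the primitive cohomology $P$ of $V$. By Lemma~\ref{onto} and the weak Lefschetz theorem, $Y$ is palindromic if $K=P$. So assume $P\neq0$. In particular, $V$ is not a quadric.

By~\cite{Be86}, the monodromy of the universal family on $P$ is arithmetic and infinite, and each of its finite index subgroups acts irreducibly. Since $V$ is very general, $K$ is stable under such a subgroup~\cite[Proposition 7.5]{De}. So it is enough to show that $K\neq0$. By duality, this means that some $(\ell+1)$-cycle in $V\setminus H$ is not homologous to zero in $V$.

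Write $F_i=f_i+x_0h_i$, where $f_i$ does not involve $x_0$. Varying the $h_i$ gives complete intersections with the same section $Y$. The smooth ones form a connected family, on which $\dim K$ is constant. We will find the cycle on one of them.

Along $\Sing Y$, the form $x_0$ gives a nowhere vanishing section of the twisted conormal bundle $\bigoplus\cO(1-d_i)$. This bundle is negative, so $\Sing Y$ is finite. At each $y\in\Sing Y$ there is, up to scalars, a unique relation $\sum\lambda_i(y)\,df_i=0$. A member of the family is smooth along $H$ exactly when $\sum\lambda_i(y)h_i(y)\neq0$ for all such $y$.

Take the $h_i$ to be general forms in $x_1,\dots,x_N$. If all $d_i=2$, so that $k\geq2$, impose one general linear relation among the $h_i$. The resulting member is smooth along $H$, and it has an isolated singularity at $(1:0:\dots:0)$.

The Milnor fiber of this singularity lies in the affine part of a nearby smooth member. Among all complete intersections, the singularity deforms to an ordinary double point. So its Milnor fiber contains a Lefschetz vanishing cycle. These cycles are conjugate under monodromy and span $P$~\cite{Be86}, so they are non-zero. Hence $K\neq0$.\qed

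\section{Examples}\label{sex}

\subsection*{Elliptic surfaces}
Let $n=1$, so that $G=s$ and the inequality in Theorem~\ref{neron}(c) reads $d(s,e)<e-1$ for $e\geq2$. For the Kodaira types $\mathrm{I}_k$, $\mathrm{II}$, $\mathrm{III}$ and $\mathrm{IV}$, the number $d(s,e)$ is $0$, $\lfloor e/6\rfloor$, $\lfloor e/4\rfloor$ and $\lfloor e/3\rfloor$, and the inequality holds. For the starred types $d(s,2)=1$, and it fails. The condition on $T_s$ then removes $\mathrm{III}$, $\mathrm{IV}$ and $\mathrm{I}_k$ for $k\geq2$. This leaves $\mathrm{I}_0$, $\mathrm{I}_1$ and $\mathrm{II}$, as it should. Type $\mathrm{II}^*$ shows that the condition on $T_s$ alone is not enough.

\subsection*{Curves on K3 surfaces}
Let $T$ be a K3 surface whose Picard group is generated by an ample class $H$. Let $S\subset\bar S=|rH|$ be the locus of smooth curves, and let $\pi_d:\mathrm{Pic}^d\to S$ be the relative Picard variety of degree $d$.

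\begin{theorem}
The family $\pi_d$ has a flat, projective, regular compactification if and only if $\gcd(r,d)=1$ or $r=H^2=2$.
\end{theorem}

\begin{proof}
The moduli space $M$ of semistable sheaves with Mukai vector $(0,rH,d-r^2H^2/2)$ is a symplectic variety that compactifies $\pi_d$ over $\bar S$. So $\pi_d$ is admissible. The Mukai vector has divisibility $\gcd(r,d)$. If this is $1$, then $M$ is smooth. If it is $2$ and $r=H^2=2$, then $M$ has O'Grady's symplectic resolution.

In all other cases $M$ is singular and locally factorial, with singular locus of codimension at least $4$~\cite{KLS}. So it is $\Q$-factorial and terminal. As observed in~\cite{Sa}, it is then not birational to a smooth projective symplectic variety. Now use Corollary~\ref{cormain}.
\end{proof}

The local systems $R^k\pi_{d*}\Z$ do not depend on $d$, and $\pi_1$ has a flat regular compactification. So Brosnan's obstructions to a flat regular compactification vanish for every $d$. More generally, no condition on these variations of Hodge structure can answer the first half of Question~\ref{q} for projective compactifications.

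\begin{remark}
In Theorem~\ref{mld}, $\Sigma$ cannot be replaced by an arbitrary symplectic leaf. Let $(\Z/2)^2$ act on $(\C^2)^3$ by changing the signs of an even number of factors. The origin of the quotient is a leaf of codimension $6$, with minimal log discrepancy $4$. The proof breaks down in Proposition~\ref{bb}, where the limit point $y$ may now be singular.
\end{remark}

\end{document}
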